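# One stable variable governs the fluctuations of the age-dependent random connection model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gracar, Grauer, Lüchtrath and Mörters proved a weak law of large numbers for local statistics of the age-based spatial preferential attachment network $G_t$. We prove a strong law and find the second-order term, in every dimension and for every profile function. In the infinite-variance regime $\gamma>1/2$ we show that
$$F(G_t)=\mathbb EF(G_t)+c_F\,W\,t^\gamma+o(t^\gamma)\quad\text{in }L^1$$
for a large class of graph parameters $F$. Here $W$ is an explicit $1/\gamma$-stable variable that does not depend on $F$. The class contains neighbourhood counts, degree counts, clique counts, Betti numbers and the maximum cut. At $\gamma=1/2$ the fluctuations are Gaussian on the scale $\sqrt{t\log t}$. We also obtain limit laws for the global clustering coefficient for every $\gamma\in(0,1)$.

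## 1. Introduction

### 1.1 The model

Fix $d\ge1$, $\beta>0$, $\gamma\in(0,1)$ and a nonincreasing $\varphi:[0,\infty)\to[0,1]$ with $\int_{\mathbb R^d}\varphi(|x|^d)\,dx=1$. Give $\Lambda=[-\frac12,\frac12)^d$ either the torus metric, as in [1], or the Euclidean metric, as in [3]. We call these settings the *torus* and the *cube*. Statements hold for both unless we say otherwise.

The vertices form a unit-rate Poisson process on $\Lambda\times(0,\infty)$. A vertex $(x,s)$ has position $x$ and birth time $s$. Given the vertices, $z=(x,s)$ and $y=(x',v)$ with $s<v$ are joined with probability
$$\pi(z,y)=\pi(y,z)=\varphi\big(\beta^{-1}s^\gamma v^{1-\gamma}\operatorname{dist}(x,x')^d\big),$$
independently for all pairs. Edges point from the younger vertex to the older one. The graph $G_t$ is spanned by the vertices born by time $t$.

The scaling $(x,s)\mapsto(t^{1/d}x,s/t)$ preserves both the intensity and $\pi$. It maps $G_t$ to a graph $G^t$ on $\Lambda_t\times(0,1]$, where $\Lambda_t=t^{1/d}\Lambda$. The same rule on $\mathbb R^d\times(0,1]$ defines the age-dependent random connection model, which is almost surely locally finite. We write $G^\infty_u$ for this graph with a root $o=(0,u)$ added.

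All graphs below are simple and acyclically oriented. Isomorphisms preserve the orientation, while paths, degrees and cliques ignore it. Let $B_r(G,v)$ be the rooted graph formed by all paths of length at most $r$ starting at $v$. A function $h(G,v)$ is *local* if it depends only on the isomorphism class of $B_r(G,v)$ for some fixed $r$.

### 1.2 Previous results

The main theorem of [1], Theorem 3.1(iii), concerns the torus. It states that
$$\frac1t\sum_{v\in G_t}h(G_t,v)\longrightarrow\int_0^1\mathbb E\,h(G_u^\infty,o)\,du \tag{1}$$
in probability, for nonnegative local $h$ that are bounded in $L^p$ at a typical vertex for some $p>1$. Van der Hofstad, van der Hoorn and Maitra [2] proved local convergence in probability for general spatial inhomogeneous random graphs.

The following fluctuation results are for $d=1$ and $\varphi$ an indicator function.

- Hirsch and Juhász [3] proved that the edge count has a Gaussian limit for $\gamma<1/2$ and a stable limit for $\gamma>1/2$. They proved a central limit theorem for Betti numbers when $\gamma<1/4$. They conjectured that for $\gamma>1/2$ normality fails and Betti numbers have stable limits.
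- Hirsch and Owada [4] proved stable limits for counts of cliques and of certain trees.
- Hirsch, Lachièze-Rey and Owada [5] proved Gaussian limits for clique and tree counts in the finite-variance regime. They left open the clustering coefficient and profiles with unbounded support.

There are also general central limit theorems for random connection models, due to Can and Trinh [6] and, with marks, to Pabst [7]; see also [8]. These follow Penrose and Yukich [15] and need more than two moments of the cost of adding a vertex. For $\gamma\ge1/2$ this condition fails even for the number of isolated vertices.

In the related hyperbolic random graph, Fountoulakis and Yukich [9] showed that the central limit theorem for isolated vertices fails in the heavy-tailed regime. Hirsch, Owada and Tong [10] obtained stable limits there for stars and cliques, with an application to global clustering.

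### 1.3 New results

A *graph parameter* is a real function $F$ on isomorphism classes of finite graphs. Let $N(G)$ be the number of nonempty cliques of $G$, including vertices and edges. A *pointed graph* has a distinguished vertex $*$ with no outgoing edges. The *bouquet* $H_1\vee\dots\vee H_n$ is obtained from disjoint pointed graphs by identifying their distinguished vertices.

**Definition.** $F$ is *admissible* if it has the following three properties.

- **(A)** $F$ is additive over disjoint unions.
- **(L)** There is $L$ such that $|F(G)-F(G')|\le L\,(N(G)-N(G'))$ whenever $G'$ is a subgraph of $G$.
- **(B)** There is a function $F^*$ on isomorphism classes of pointed graphs such that, for every $m$,
$$F(H_1\vee\dots\vee H_n)=\sum_{i=1}^nF^*(H_i)+o(n),$$
uniformly over pointed graphs $H_i$ with at most $m$ vertices each.

Admissible parameters form a vector space. They need not be local or monotone. Section 2 shows that the following are admissible:

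- the neighbourhood counts $F_H(G)=\#\{v:B_r(G,v)\cong H\}$, which determine the local limit;
- degree counts, clique counts and the sum of the local clustering coefficients;
- the Betti numbers of the clique complex, including the number of components;
- the size of the maximum cut.

**Theorem 1 (strong law).** *Let $F$ satisfy (A) and (L). Then $\mu_F=\lim_{t\to\infty} \mathbb EF(G_t)/t$ exists, and for every $\varepsilon>0$,*
$$F(G_t)-\mathbb EF(G_t)=o\big(t^{\max(\gamma,1/2)+\varepsilon}\big)\quad\text{almost surely.}$$
*Moreover, almost surely, (1) holds simultaneously for all bounded local $h$.*

Let $s_1<s_2<\cdots$ be the birth times. For $\alpha\in[\frac12,1)$ put
$$W_t^{(\alpha)}=\sum_{s_i\le t}s_i^{-\alpha}-\frac{t^{1-\alpha}}{1-\alpha}.$$
For $\alpha>1/2$ the martingale $(W_t^{(\alpha)}-W_1^{(\alpha)})_{t\ge1}$ is bounded in $L^2$. Hence $W_t^{(\alpha)}$ converges in $L^q$ for all $1\le q<1/\alpha$. The limit $W^{(\alpha)}$ satisfies
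$$\mathbb Ee^{i\theta W^{(\alpha)}}=\exp\int_0^\infty\big(e^{i\theta s^{-\alpha}}-1-i\theta s^{-\alpha}\big)\,ds,$$
so it is centred, spectrally positive and $1/\alpha$-stable. For $\alpha=1/2$, the compensated Poisson sum $W_t^{(1/2)}-W_1^{(1/2)}$ has variance $\log t$ and jumps at most $1$. Thus $W_t^{(1/2)}/\sqrt{\log t}\Rightarrow\mathcal N(0,1)$.

Three more terms are needed for parts (c) and (d) of the main theorem.

- $F$ is *local* if $F(G)=\sum_vh(G,v)$, where $h$ depends only on $B_r(G,v)$ and grows at most exponentially in the number of vertices of that ball.
- $F$ is *stabilising* if $F(G_n)-F(G_n-o)$ converges whenever the $G_n\ni o$ are finite induced subgraphs of a locally finite graph that eventually contain each of its vertices.
- A graph $H$ on $n$ vertices is *feasible* if the $n$-tuples in $\mathbb R^d\times(0,\infty)$ that span $H$ with positive probability have positive Lebesgue measure.

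For a deterministic point $z$, let $G_t+z$ be the graph with $z$ added and joined by the usual rule. Put $D_zF(G_t)=F(G_t+z)-F(G_t)$.

**Theorem 2 (second-order term).** *Let $F$ be admissible. Then*
$$c_F=\lim_{t\to\infty}t^{-\gamma}\,\mathbb ED_{(0,1)}F(G_t)$$
*exists and is the same on the torus and the cube.*

*(a) If $\gamma>1/2$, then for all $1\le q<1/\gamma$,*
$$\frac{F(G_t)-\mathbb EF(G_t)}{t^\gamma}\longrightarrow c_F\,W^{(\gamma)}\quad\text{in }L^q.$$

*(b) If $\gamma=1/2$, then for all $1\le q<2$,*
$$\frac{F(G_t)-\mathbb EF(G_t)}{\sqrt{t\log t}}-c_F\frac{W^{(1/2)}_t}{\sqrt{\log t}}\longrightarrow0\quad\text{in }L^q.$$
*In particular, the first fraction converges in law to $\mathcal N(0,c_F^2)$.*

*(c) Let $\gamma<1/2$. Suppose that $F$ is local, or that $F$ is stabilising and $\Lambda$ is the cube. Then $t^{-1/2}(F(G_t)-\mathbb EF(G_t))\Rightarrow\mathcal N(0,\sigma_F^2)$. We have $\sigma_F>0$ if $F(H)\ne0$ for some feasible $H$.*

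*(d) Suppose that $\Lambda$ is the torus, $F$ is local, and $\varphi(x)=O(x^{-\delta})$ for some $\delta>2-\max(\gamma,\frac12)$. Then $\mathbb EF(G_t)$ may be replaced by $\mu_Ft$ in (a)–(c).*

So for $\gamma\ge1/2$, the leading fluctuations of all admissible parameters are deterministic multiples of one random variable. That variable depends only on the birth times.

The expected degree of the root in $G_v^\infty$ is $\lambda_v=\frac\beta{1-\gamma}+\frac\beta\gamma(v^{-\gamma}-1)$.

**Corollary 3 (degrees).** *For $j\ge1$, let $F_{\ge j}$ be the number of vertices of degree at least $j$. It is local and admissible, and*
$$c_{F_{\ge j}}=\beta\int_0^1v^{\gamma-1}e^{-\lambda_v}\frac{\lambda_v^{j-1}}{(j-1)!}\,dv>0.$$

**Corollary 4 (Betti numbers).** *Let $b_k$ be the $k$-th Betti number of the clique complex over a fixed field. Parts (a) and (b) of Theorem 2 apply to $b_k$, and part (c) applies on the cube. We always have $c_{b_0}<0$. If $k\ge1$ and $\gamma>1/2$, then $c_{b_k}>0$ for all sufficiently small $\beta$.*

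Let $T$ count triangles, and let $P=\sum_v\binom{\deg v}2$ count wedges. The global clustering coefficient is $\mathcal C_t=3T(G_t)/P(G_t)$, set to zero if there are no wedges. Put $a=\beta^2/(2\gamma^2)$. For $\gamma<1/2$ also put
$$\bar{\mathcal C}_t=\frac{3\,\mathbb ET(G_t)}{\mathbb EP(G_t)},\qquad \mu_P=\frac12\int_0^1\lambda_v^2\,dv,\qquad a'=\frac{3a\mu_T}{\mu_P^2}>0.$$

**Theorem 5 (global clustering).** *The following limits hold, with $\sigma>0$. Here $\to$ denotes convergence in probability.*

| Regime | Limit |
|---|---|
| $\gamma<1/4$ | $\sqrt t\,(\mathcal C_t-\bar{\mathcal C}_t)\Rightarrow\mathcal N(0,\sigma^2)$ |
| $\gamma=1/4$ | $\sqrt{t/\log t}\,(\mathcal C_t-\bar{\mathcal C}_t)\Rightarrow\mathcal N(0,a'^2)$ |
| $1/4<\gamma<1/2$ | $t^{1-2\gamma}(\mathcal C_t-\bar{\mathcal C}_t)\to-a'\,W^{(2\gamma)}$ |
| $\gamma=1/2$ | $(\log t)\,\mathcal C_t\to3\mu_T/a$ |
| $\gamma>1/2$ | $t^{2\gamma-1}\mathcal C_t\to3\mu_T\big/\big(a\sum_is_i^{-2\gamma}\big)$ |

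### 1.4 Scope and credit

The main new results are Theorem 2(a) and (b). To my knowledge, they are new for neighbourhood counts, degree counts and Betti numbers even when $d=1$ and $\varphi$ is an indicator. I also know of no earlier version of Theorem 1 or Theorem 5 for this model.

Part (c) is close to the general theorems of [6, 7], and I claim no new method for it. I include a proof because the torus and the wedge count also have to be covered.

Corollary 4 gives the stable limit conjectured in [3], with one reservation. For $k\ge1$ I prove that the limit is nondegenerate only for small $\beta$. General tree counts are not admissible, so Theorem 2 does not contain the tree results of [4, 5].

The idea that the oldest vertices drive stable limits comes from [3, 4], and counting cliques from their youngest vertex is used in [5]. Cutting space into boxes is a standard route to laws of large numbers, as in [16]. The new step is Proposition 9, which uses such a cutting and (B) to show that the effect of one old vertex on $F$ is asymptotically deterministic.

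Constants $C$ may depend on the model, on $F$ and on the order of a moment, but not on $t$, $s$ or $x$. We use the Mecke formula for Poisson processes throughout.

## 2. Examples

Property (A) is clear in each example. It suffices to check (L) for the deletion of one edge or one isolated vertex, and the second case follows from (A).

**Neighbourhood counts.** Let $r\ge1$ and let $H$ have $M$ vertices. Suppose that deleting an edge $e$ changes whether $B_r(G,v)\cong H$. Then $v$ is joined to the nearer endpoint of $e$ by a path in $G-e$ of length at most $r-1$. Every vertex of this path has degree less than $M$ in $G-e$, because one of the two balls is isomorphic to $H$. There are at most $2rM^r$ such $v$, which proves (L).

For (B), let $F_H^*$ count the vertices $v$ at distance at least $r$ from $*$ whose ball is isomorphic to $H$. These balls do not change when a bouquet is formed. Any other vertex of the bouquet counted by $F_H$ is joined to $*$ by a path of length at most $r-1$ with all degrees less than $M$. There are at most $rM^r$ of these.

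The number of vertices of any given degree is a finite sum of counts $F_H$ with $r=1$. Hence $F_{\ge j}$ is admissible too.

**Cliques and maximum cut.** Both satisfy (L) with $L=1$. Both are exactly additive on bouquets, except that the vertex count needs $F^*=F-1$ and has error $1$. A new vertex raises the maximum cut by at least half its degree, so the maximum cut has $c_F\ge\beta/(2\gamma)$.

**Local clustering.** Let $F$ be the sum of the local clustering coefficients, set to zero at degrees below two. Deleting an edge changes only the coefficients of its endpoints and of their common neighbours, each by at most one. So (L) holds with $L=2$. In (B), take the sum over $v\ne*$; the error is at most one.

**Betti numbers.** Adding one simplex to a complex changes $b_k$ by at most one, which gives (L). Reduced homology is additive on bouquets, which gives (B).

Betti numbers are also stabilising, by a standard argument (compare [6, 16]). Let $z_j$ be the dimension of the space of $j$-cycles and $f_j$ the number of $j$-simplices. Then $b_k=z_k+z_{k+1}-f_{k+1}$. Project the $j$-cycles of $G_n$ onto the finitely many coordinates given by simplices containing $o$. The image has dimension $z_j(G_n)-z_j(G_n-o)$. For large $n$ it equals the image of all finite $j$-cycles of the infinite graph. The difference $f_{k+1}(G_n)-f_{k+1}(G_n-o)$ is eventually constant as well.

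Finally, if $F$ is local with radius $r$, then $F(G)-F(G-o)$ depends only on $B_{2r}(G,o)$. So local parameters are stabilising.

## 3. Basic estimates

For $s<v$,
$$\int_{\mathbb R^d}\varphi(\beta^{-1}s^\gamma v^{1-\gamma}|x|^d)\,dx=\beta s^{-\gamma}v^{\gamma-1}. \tag{2}$$
The corresponding integral over $\Lambda$ is at most this large. Hence the outdegree $d^+(z)$ of an added vertex $z=(x,s)$ is Poisson with mean at most $\beta/(1-\gamma)$. Its degree in $G_t+z$ is Poisson with mean at most $C(t/s)^\gamma$.

**Lemma 6.** *Given $G_t$, select each vertex $y$ independently with probability $f(y)$, where $f$ is deterministic. Put $\lambda=\int f$ and $Y=\sum_{y\text{ selected}}2^{d^+(y)}$. Then $\mathbb EY\le C\lambda$ and $\|Y\|_p\le C_p(1+\lambda)$ for all $p\ge1$. Consequently, if $F$ satisfies (L), then*
$$\|D_{(x,s)}F(G_t)\|_p\le C_p\,(t/s)^\gamma\qquad(x\in\Lambda,\ 0<s\le t). \tag{3}$$

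*Proof.* For integer $p$, expand $Y^p$ as a sum over tuples of $j\le p$ distinct vertices and apply the Mecke formula. When $j$ points are added, each has outdegree at most $j$ plus a Poisson variable of mean at most $\beta/(1-\gamma)$. Hölder's inequality gives $\mathbb EY^p\le C_p\sum_{j=1}^p\lambda^j$.

The youngest vertex of a clique containing $z$ is $z$ or an in-neighbour of $z$. So the number of such cliques is at most $2^{d^+(z)}+Y$, where $f=\pi(z,\cdot)$ on the vertices younger than $z$. This gives (3). ∎

Define
$$\kappa(h)=\int_0^1\!\!\int_0^v\varphi(\beta^{-1}u^\gamma v^{1-\gamma}|h|^d)\,du\,dv,\qquad\text{so that}\quad\int_{\mathbb R^d}\kappa=\frac{\beta}{1-\gamma}.$$
Let $\mathcal E\subset\Lambda_t^2$ be measurable. Consider the cliques of $G^t$ that contain an edge from their youngest vertex whose pair of positions lies in $\mathcal E$. A vertex $y$ is the youngest vertex of at most $2^{d^+(y)}$ cliques. By the Mecke formula, the expected number of these cliques is at most
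$$C\iint_{\mathcal E}\kappa(x-x')\,dx\,dx'. \tag{4}$$
On the torus, $x-x'$ denotes the shortest representative.

**Lemma 7 (cutting).** *There is a function $\varepsilon(R)$, tending to $0$ as $R\to\infty$, with the following property. Let $Q\subset\Lambda_t$ be a union of disjoint cubes of side $R$, called cells. The expected number of cliques of $G^t$ that meet $Q$ and are not contained in one cell is at most $\varepsilon(R)|Q|$.*

*Proof.* Such a clique has an edge from its youngest vertex with one endpoint in some cell and the other outside that cell. The fraction of points $x$ of a cell for which $x+h$ leaves the cell is at most $\min(1,d|h|/R)$. By (4) we may take
$$\varepsilon(R)=2C\int\kappa(h)\min(1,d|h|/R)\,dh.$$
This tends to zero by dominated convergence. ∎

**Lemma 8.** *Fix $x$ in the interior of $\Lambda$, $u\in(0,1]$ and $j\ge1$. Let $z=(t^{1/d}x,u)$, and let $Q_R$ be the cube of side $R$ centred at $t^{1/d}x$. Then*
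$$\lim_{R\to\infty}\limsup_{t\to\infty}\mathbb P\big(B_j(G^t+z,z)\text{ has a vertex outside }Q_R\big)=0.$$
*In particular, $B_j(G^t+z,z)$ converges in law to $B_j(G_u^\infty,o)$.*

*Proof.* Fix $R$. The expected number of edges of $G^t+z$ between $Q_R$ and the complement of $Q_{R'}$ tends to zero as $R'\to\infty$, uniformly over those $t$ for which $Q_{R'}\subset\Lambda_t$. This follows from the integrability of $\kappa$ and from (2). Apply this $j$ times. For large $t$, the graph induced on $Q_R$ has the same law as the corresponding part of $G_u^\infty$. ∎

## 4. The effect of one old vertex

**Proposition 9.** *Let $F$ be admissible. There is a constant $c_F$, the same on the torus and the cube, such that for all $x$ in the interior of $\Lambda$ and all $p\ge1$,*
$$(s/t)^\gamma D_{(x,s)}F(G_t)\longrightarrow c_F\quad\text{in }L^p$$
*as $t/s\to\infty$ with $s$ bounded away from zero.*

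*Proof.* By (3) it suffices to treat $p=1$. Work in $G^t$, and choose coordinates in which the added vertex is $z=(0,u)$, where $u=s/t$. Put $\rho=u^{-\gamma/d}$. Then $\rho\to\infty$ and $\rho^d/t=u^{1-\gamma}/s\to0$. A vertex at displacement $y$ from $z$, with birth time $v>u$, is joined to $z$ with probability
$$\varphi\big(\beta^{-1}v^{1-\gamma}|y/\rho|^d\big). \tag{5}$$

**Step 1: pruning to a bouquet.** Fix $A,R>0$ and an integer $m\ge2$. Let $Q$ be the cube of side $R\lceil A\rho/R\rceil$ centred at $0$. Divide it into $n\sim(A\rho/R)^d$ cells of side $R$. Eventually $u<1/m$, the cube $Q$ lies inside the window, and the metric on $Q$ is Euclidean.

Call a cell *good* if it contains at most $m$ vertices of $G^t$ and all of them are born after time $1/m$. If cell $i$ is good, let $H_i$ be the subgraph of $G^t+z$ induced by $z$ and the vertices of that cell. Otherwise let $H_i$ consist of $z$ alone. The $H_i$ are independent pointed graphs with $*=z$.

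Let $\Gamma$ be the disjoint union of $H_1\vee\dots\vee H_n$ and the subgraph of $G^t$ induced outside $Q$. It is a subgraph of $G^t+z$. Let $X=N(G^t+z)-N(\Gamma)$ be the number of lost cliques. We have $N(G^t)-N(\Gamma-z)\le X$, so (L) gives
$$\big|D_zF(G^t)-\big(F(\Gamma)-F(\Gamma-z)\big)\big|\le2LX. \tag{6}$$

**Step 2: few cliques are lost.** Each lost clique $K$ is of one of three kinds.

1. Its youngest vertex is $z$. The expected number of these is $O(1)$.

2. It contains $z$, and its youngest vertex lies outside $Q$. By Lemma 6 and (5), the expected number of these is at most $C\rho^d\varepsilon_1(A)$, where
$$\varepsilon_1(A)=\int_0^1\!\!\int_{w\notin[-A/2,A/2]^d}\varphi(\beta^{-1}v^{1-\gamma}|w|^d)\,dw\,dv.$$
The integral over all $w$ equals $\beta/\gamma$, so $\varepsilon_1(A)\to0$ as $A\to\infty$.

3. The set $K\setminus\{z\}$ is a clique of $G^t$ that meets $Q$ and is not contained in a good cell. Each such clique arises from at most two sets $K$. By Lemma 7, the expected number of lost cliques of this kind is at most
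$$2\varepsilon(R)|Q|+2n\,\varepsilon_2(R,m),\qquad \varepsilon_2(R,m)=\mathbb E\big[2^\nu;\text{ the cell is not good}\big].$$
Here $\nu\sim\mathrm{Poisson}(R^d)$ is the number of vertices in a cell. For fixed $R$, $\varepsilon_2(R,m)\to0$ as $m\to\infty$.

Therefore
$$\limsup\rho^{-d}\,\mathbb EX\le\zeta(A,R,m):=C\varepsilon_1(A)+2A^d\big(\varepsilon(R)+R^{-d}\varepsilon_2(R,m)\big). \tag{7}$$
We can make $\zeta$ arbitrarily small by choosing first $A$, then $R$, then $m$.

**Step 3: a law of large numbers on the bouquet.** Put $\xi(H)=F^*(H)-F(H-*)$. By (A) and (B),
$$F(\Gamma)-F(\Gamma-z)=\sum_{i=1}^n\xi(H_i)+o(n),$$
with a deterministic bound on the error. There are only finitely many pointed graphs with at most $m+1$ vertices. The $\xi(H_i)$ are thus independent and uniformly bounded, and their sum has variance $O(n)$.

For $w\ne0$, define a random pointed graph $H^w$ in the same way as $H_i$, except that a vertex born at time $v$ is joined to $*$ with probability $\varphi(\beta^{-1}v^{1-\gamma}|w|^d)$. Let $i(w)$ be the cell containing $\rho w$. On this cell, $y/\rho\to w$ uniformly. Since $\varphi$ has only countably many discontinuities, (5) converges to the connection probability of $H^w$ for almost every $v$. So the law of $H_{i(w)}$ converges to that of $H^w$. By bounded convergence,
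$$\rho^{-d}\sum_i\mathbb E\xi(H_i)=R^{-d}\int_{Q/\rho}\mathbb E\xi(H_{i(w)})\,dw\longrightarrow R^{-d}\int_{[-A/2,A/2]^d}\mathbb E\xi(H^w)\,dw=:c(A,R,m).$$

**Step 4: removing the cutoffs.** Combining Step 3 with (6) and (7) gives
$$\limsup\mathbb E\big|\rho^{-d}D_zF(G^t)-c(A,R,m)\big|\le2L\,\zeta(A,R,m).$$
Choose a sequence of triples $(A,R,m)$ along which $\zeta\to0$. By the triangle inequality, the numbers $c(A,R,m)$ form a Cauchy sequence. They do not depend on $x$, on the choice of torus or cube, or on how $(s,t)$ varies. Their limit is the required $c_F$. ∎

Taking $(x,s)=(0,1)$ proves the first assertion of Theorem 2.

## 5. Proofs of Theorem 2(a), (b) and Theorem 1

### 5.1 The birth-time martingale

Construct $(G_t)$ from a unit-rate Poisson process $\eta$ of birth times $s$ with independent marks $\omega=(x,U)$. Here $x$ is uniform in $\Lambda$ and $U=(U_j)_{j\ge1}$ is an i.i.d. uniform sequence. A new vertex is joined to the $j$-th oldest vertex if $U_j$ is at most their connection probability. Write $d\omega$ for the law of a mark, and $\hat\eta=\eta-ds\,d\omega$.

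We use two standard results.

*Martingale representation* [11]. If $f(\eta)\in L^2$, then
$$f(\eta)-\mathbb Ef(\eta)=\int\psi\,d\hat\eta,\qquad \psi(s,\omega)=\mathbb E\big[f(\eta+\delta_{(s,\omega)})-f(\eta)\,\big|\,\eta\text{ before time }s\big].$$
The conditional expectation is defined by integrating out the future.

*Moment inequalities* [12]. For predictable $\psi$,
$$\mathbb E\Big|\int\psi\,d\hat\eta\Big|^p\le C_p\,\mathbb E\iint|\psi|^p\,ds\,d\omega+C_p\mathbf 1_{\{p>2\}}\,\mathbb E\Big(\iint\psi^2\,ds\,d\omega\Big)^{p/2},\qquad p\ge1. \tag{8}$$

Let $F$ grow at most exponentially in the number of vertices, as it does under (L). Then $F(G_t)\in L^2$. Write $\psi_t$ for its integrand, which vanishes for $s>t$.

Adding a point $z=(x,s)$ to $\eta$ changes the labels used by later vertices. It does not change the conditional law of their edges to the other vertices. Thus, if $U$ is random and determines the outgoing edges of $z$,
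$$\psi_t(s,x,U)=\mathbb E\big[D_zF(G_t)\,\big|\,\mathcal G_z\big]. \tag{9}$$
Here $\mathcal G_z$ is generated by the graph before time $s$, with its positions and birth times, and by the outgoing edges of $z$.

### 5.2 The heavy-tailed and critical regimes

We allow a general exponent $\alpha$, since Theorem 5 needs $\alpha=2\gamma$. Consider two conditions.

- **(M)** $\|D_{(x,s)}F(G_t)\|_p\le C(t/s)^\alpha$ for all $x\in\Lambda$ and $0<s\le t$, on both the torus and the cube.
- **(H)** For some constant $c$, the quantity
$$e(s,t)=\Big(\int_\Lambda\mathbb E\big|(s/t)^\alpha D_{(x,s)}F(G_t)-c\big|^p\,dx\Big)^{1/p}$$
tends to zero as $t/s\to\infty$ with $s$ bounded away from zero.

**Proposition 10.** *Let $F$ have at most exponential growth and satisfy (M) and (H). Assume either $\frac12<\alpha<1$ and $1/\alpha<p\le2$, or $\alpha=\frac12$ and $p=2$. Then for $1\le q<1/\alpha$,*
$$\big\|t^{-\alpha}(F(G_t)-\mathbb EF(G_t))-cW_t^{(\alpha)}\big\|_q=\begin{cases}o(1),&\alpha>1/2,\\ o(\sqrt{\log t}),&\alpha=1/2.\end{cases}$$

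*Proof.* The variable in question equals $\int_{s\le t}\chi_t\,d\hat\eta$, where $\chi_t=t^{-\alpha}\psi_t-cs^{-\alpha}$. By (9) and Jensen's inequality,
$$\mathbb E\int|\chi_t(s,\omega)|^{p'}\,d\omega\le s^{-\alpha p'}e(s,t)^{p'}\qquad(1\le p'\le p).$$
By (M), $e$ is bounded. Split the integral at $s=1$ and apply (8) to each part:
$$\mathbb E\Big|\int_{s\le1}\chi_t\,d\hat\eta\Big|^q\le C\int_0^1s^{-\alpha q}e(s,t)^q\,ds,$$
$$\mathbb E\Big|\int_{1<s\le t}\chi_t\,d\hat\eta\Big|^p\le C\int_1^ts^{-\alpha p}e(s,t)^p\,ds.$$
The first bound tends to zero by dominated convergence, because $\alpha q<1$. So does the second when $\alpha p>1$.

If $\alpha=1/2$ and $p=2$, then for every $K>1$ the second bound is at most
$$C\log K+C(\log t)\sup_{1\le s\le t/K}e(s,t)^2.$$
By (H), the supremum is small, uniformly in $t$, when $K$ is large. So the second bound is $o(\log t)$. ∎

For admissible $F$, (3) and Proposition 9 give (M) and (H) with $\alpha=\gamma$, $p=2$ and $c=c_F$. This proves **Theorem 2(a) and (b)**.

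### 5.3 Proof of Theorem 1

**The mean.** Pack $\lfloor t^{1/d}/R\rfloor^d$ cells of side $R$ into $\Lambda_t$. The uncovered volume is $o(t)$. By Lemmas 6 and 7, the expected number of cliques not contained in a cell is at most $\varepsilon(R)t+o(t)$. Let $\mu_R$ be $R^{-d}$ times the expected value of $F$ on the graph induced by one cell. By (A) and (L),
$$\limsup_{t\to\infty}|\mathbb EF(G_t)/t-\mu_R|\le L\varepsilon(R).$$
Letting $R\to\infty$ shows that $\mu_F$ exists.

**The rate.** Put $g=\max(\gamma,\frac12)$. For an integer $t\ge2$, write $F(G_t)-\mathbb EF(G_t)=I_t+J_t$, where $I_t$ and $J_t$ are the integrals of $\psi_t$ over $s\le1$ and $1<s\le t$.

Let $\nu$ be the number of vertices of $G_1$, and let $s\le1$. Given the graph before time $s$, a later vertex has at most $\nu$ out-neighbours born before $s$. The first-moment argument of Lemma 6 therefore gives the pointwise bound $|\psi_t(s,\omega)|\le C2^\nu(t/s)^\gamma$. Hence
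$$|I_t|\le C2^\nu t^\gamma\Big(\sum_{s_i\le1}s_i^{-\gamma}+\frac1{1-\gamma}\Big)=O(t^\gamma)\quad\text{almost surely.}$$

For $p>\max(2,1/\gamma)$, (3), (8), (9) and Minkowski's inequality give
$$\mathbb E|J_t|^p\le C\int_1^t(t/s)^{\gamma p}\,ds+C\Big(\int_1^t(t/s)^{2\gamma}\,ds\Big)^{p/2}\le C\big(t^g\sqrt{\log t}\big)^p.$$
Take $p>2/\varepsilon$. The Borel–Cantelli lemma shows that $J_t=o(t^{g+\varepsilon})$ almost surely along the integers.

For $t\in[n,n+1]$, (L) gives $|F(G_t)-F(G_n)|\le LY_n$, where $Y_n$ is the sum of $2^{d^+(y)}$ over the vertices born in $(n,n+1]$. By Lemma 6, every moment of $Y_n$ is bounded in $n$. So $Y_n=o(n^\varepsilon)$ almost surely, and the rate extends to real $t$.

**Local convergence.** By the Mecke formula and Lemma 8,
$$\mu_{F_H}=\int_0^1\mathbb P\big(B_r(G_u^\infty,o)\cong H\big)\,du.$$
For fixed $r$ these numbers sum to one. Almost surely, $F_H(G_t)/t\to\mu_{F_H}$ for all of the countably many pairs $(r,H)$, and $|V(G_t)|/t\to1$. Scheffé's lemma gives $\sum_H|F_H(G_t)/t-\mu_{F_H}|\to0$ for every $r$. This implies (1) for all bounded local $h$. ∎

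**Remark.** The moment condition of [1] alone does not give almost sure convergence in (1). Fix $1/\gamma<b<1/\gamma+1/2$. Let $h=j^b$ if the indegree $j$ of the root is a power of two, and $h=0$ otherwise.

A typical vertex has indegree $j$ with probability $O(j^{-1/\gamma-1/2})$, uniformly in $t$. Indeed, the rescaled birth times giving a mean above $j/2$ have measure $O(j^{-1/\gamma})$, and a Poisson probability at $j$ is $O(j^{-1/2})$. The other birth times contribute an exponentially small amount. So $h$ is bounded in $L^p$ for some $p>1$.

However, the indegree of the oldest vertex grows in unit steps and is almost surely of order $t^\gamma$. Whenever it equals a power of two, this vertex alone contributes order $t^{b\gamma}\gg t$ to the sum.

## 6. Proofs of Theorem 2(c) and (d)

By (3), part (c) follows from the next proposition with $\alpha=\gamma$.

**Proposition 11.** *Let $F$ have at most exponential growth and satisfy (A) and (M), with $0<\alpha<1/2$ and $p>2$. Suppose that $F$ is local, or that $F$ is stabilising and $\Lambda$ is the cube. Then the conclusions of Theorem 2(c) hold.*

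*Proof.* Decrease $p$ if necessary, so that $\alpha p<1$. Use the notation of Lemma 8. Put $D=D_zF(G^t)$, and let $D^R$ be the cost of adding $z$ to the graph induced on $Q_R$. For large $t$ the law of $D^R$ does not depend on $t$ or $x$, and $\|D^R\|_p\le Cu^{-\alpha}$ by (M) on the cube. Computed in $G_u^\infty$, the variables $D^R$ converge almost surely and in $L^2$ to a limit $\Delta_u$.

We claim that
$$\lim_{R\to\infty}\limsup_{t\to\infty}\|D-D^R\|_2=0. \tag{10}$$
By (M), it suffices to prove this in probability. For local $F$ it follows from Lemma 8. On the cube, realise $G^t+z$ as the subgraph of $G_u^\infty$ induced on $\Lambda_t-t^{1/d}x$. Then $D\to\Delta_u$ by stabilisation. This proves (10).

**Quadratic variation.** Consider the martingale $M_\theta=t^{-1/2}\int_{s\le\theta t}\psi_t\,d\hat\eta$ for $\theta\in[0,1]$. By (9),
$$\langle M\rangle_\theta=\int_0^\theta\!\!\int_\Lambda V(x,u)\,dx\,du,\qquad V(x,u)=\mathbb E\big[\,\mathbb E[D\mid\mathcal G_z]^2\,\big|\,\text{graph before time }u\big].$$
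When $Q_R\subset\Lambda_t$, define $V^R(x,u)$ in the same way from $D^R$. The remaining $x$ form a set of vanishing measure, which can be ignored because $\mathbb EV(x,u)\le Cu^{-2\alpha}$. We have
$$\mathbb E|V-V^R|\le Cu^{-\alpha}\|D-D^R\|_2.$$

For fixed $u$ and large $t$, the variables $V^R(x,u)$ have a common integrable law that does not depend on $t$. Each depends only on the graph inside its cube, so two of them are independent when their cubes are disjoint. Pairs $(x,x')$ with overlapping cubes have measure $O(R^d/t)$. Truncation and a variance computation show that the average of $V^R(x,u)$ over $x$ converges in $L^1$ to the common mean.

Now let $R\to\infty$ and use (10). Dominated convergence in $x$ and $u$, with the integrable bound $Cu^{-2\alpha}$, gives
$$\langle M\rangle_\theta\longrightarrow\int_0^\theta\mathbb E\big[\mathbb E[\Delta_u\mid\mathcal G_o]^2\big]\,du\quad\text{in }L^1.$$
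Let $\sigma_F^2$ be the value at $\theta=1$. The Lindeberg condition holds because
$$t^{-p/2}\,\mathbb E\iint|\psi_t|^p\,ds\,d\omega\le Ct^{1-p/2}\to0.$$
By the martingale central limit theorem [13, Theorem VIII.3.22], these two facts imply $M_1\Rightarrow\mathcal N(0,\sigma_F^2)$.

**Positivity.** Let $H$ be a feasible graph with $F(H)\ne0$ and as few vertices as possible. Induced subgraphs of feasible graphs are feasible. So $H$ is connected and $F(H-v)=0$ for all $v$.

Let $A_u\in\mathcal G_o$ be the event that the component of $o$, among the vertices of $G_u^\infty$ born by time $u$, is isomorphic to $H$. By scaling, $\mathbb P(A_u)=\mathbb P(A_1)$. This probability is positive by feasibility and the Mecke formula, because finitely many given vertices have no further neighbours with positive probability.

Again by scaling, the probability that $A_u$ occurs and this component gains a neighbour by time $1$ tends to zero as $u\uparrow1$. If it gains none, then $\Delta_u=F(H)$ by (A). Since $\Delta_u$ is bounded in $L^2$ near $u=1$,
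$$\mathbb E[\Delta_u;A_u]\longrightarrow F(H)\,\mathbb P(A_1)\ne0.$$
So $\mathbb E[\Delta_u\mid\mathcal G_o]$ is not almost surely zero for $u$ near $1$, and $\sigma_F>0$. ∎

**Proof of Theorem 2(d).** Let $g=\max(\gamma,\frac12)$. The assumption on $\delta$ allows us to choose
$$1-g<\theta<\min(1,\ 1/\gamma-1,\ \delta-1).$$
Then $\int_{|y|^d>K}\varphi(|y|^d)\,dy\le CK^{-\theta}$ for all $K>0$. Consequently,
$$\int_{|h|>\ell}\kappa(h)\,dh\le C\ell^{-d\theta}\int_0^1\!\!\int_0^v(u^\gamma v^{1-\gamma})^{-1-\theta}\,du\,dv\le C\ell^{-d\theta}.$$
The double integral is finite because $\gamma(1+\theta)<1$ and $\theta<1$.

Let $F$ have radius $r\ge1$, and put $\ell=t^{1/d}/(8r)$. For $t'\ge t$, delete all edges of $G^{t'}$ longer than $\ell$. Each destroyed clique has an edge from its youngest vertex longer than $\ell/2$. By (L) and (4), the deletion changes $\mathbb EF(G^{t'})/t'$ by at most $Ct^{-\theta}$.

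After the deletion, the $r$-ball of a vertex stays within distance $t^{1/d}/8$ of it. So the law of this ball does not depend on $t'\ge t$, and by the Mecke formula neither does the expectation of $F$ divided by $t'$. Letting $t'\to\infty$ gives
$$|\mathbb EF(G_t)-\mu_Ft|\le Ct^{1-\theta}=o(t^g).\qquad∎$$

The threshold for $\delta$ cannot be lowered. For the edge count, $\mu_Ft-\mathbb EF(G_t)=t\int_{h\notin\Lambda_t}\kappa(h)\,dh$. If $\varphi(x)\asymp x^{-\delta}$ at infinity, this is at least a constant times $t^{2-\delta}$.

## 7. Applications

### 7.1 Proof of Corollary 3

Let $z=(0,u)$ in $G^t$, with $u=1/t$. Up to an error of at most one, $D_zF_{\ge j}$ counts the neighbours of $z$ that have degree $j-1$ in $G^t$. Older neighbours contribute $O(1)$ in expectation.

By (2), the intensity of neighbours born at time $v>u$, multiplied by $u^\gamma$, is at most $\beta v^{\gamma-1}$ and converges to it. On the torus, the degree in $G^t$ of such a neighbour is Poisson with mean tending to $\lambda_v$. The Mecke formula and dominated convergence give the result. ∎

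### 7.2 Proof of Corollary 4

Section 2 shows that $b_k$ is admissible and stabilising. It remains to find the signs of the constants.

The cost $D_zb_0$ is at most one minus the number of isolated vertices that become joined to $z$. So $c_{b_0}\le-c_{F_{\ge1}}<0$.

Now let $k\ge1$, $\gamma>1/2$ and $\beta\le1$. In this proof, constants do not depend on $\beta$. Take $z=(0,1/t)$ in $G^t$ and $\rho^d=t^\gamma$. Let $K$ be the clique complex of $G^t$, and let $S$ be the subcomplex induced by the neighbours of $z$. Adding $z$ attaches a cone over $S$. The Mayer–Vietoris sequence gives
$$D_zb_k\ge\dim\ker\big(\tilde H_{k-1}(S)\to\tilde H_{k-1}(K)\big)-b_k(S). \tag{11}$$

**Lower bound on the kernel.** Let $O_k$ be the graph on $k$ pairs of vertices in which two vertices are adjacent exactly when they lie in different pairs. Its clique complex is a $(k-1)$-sphere.

Call a component of $G^t$ *useful* if it consists of a copy of $O_k$ and an apex joined to all of that copy, and $z$ is joined to all of the copy but not to the apex. Distinct useful components give linearly independent elements of the kernel in (11).

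To construct useful components, put $r_0=\sup\{x:\varphi(x)>\varphi(0+)/2\}\in(0,\infty)$. Then $\varphi>0$ on $[0,r_0)$ and $\varphi<1$ on $(r_0,\infty)$. First take $\beta=1$, and put $\ell(v)=(r_0/v)^{1/d}$. For birth times $u\le v$, the argument of $\varphi$ is below $r_0$ exactly when the distance is below $\ell(u)^\gamma\ell(v)^{1-\gamma}$.

Because $\gamma>1/2$, we have $(1+x)/2<x^\gamma$ for $x>1$ close to $1$. We can therefore choose close birth times $v_1<\dots<v_{k+1}<1$ such that
$$\tfrac12\big(\ell(v_i)+\ell(v_j)\big)<\ell(v_i)^\gamma\ell(v_j)^{1-\gamma}\qquad(i<j).$$
For $j\le k$, place two vertices born at $v_j$ at $\pm\frac12(1+\varepsilon)\ell(v_j)$ on a coordinate axis. Place the apex, born at $v_{k+1}$, at the origin. For small $\varepsilon>0$, the argument of $\varphi$ is strictly below $r_0$ on all required edges and strictly above $r_0$ within each pair.

Translate this configuration by $\rho w$, where
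$$v_k^{1-\gamma}|w|^d<r_0<v_{k+1}^{1-\gamma}|w|^d.$$
By (5), the corresponding strict inequalities hold for the connections to $z$ when $t$ is large. All these inequalities persist, with a fixed margin, under small changes of $w$, the birth times and the relative positions.

For general $\beta$, multiply all positions by $\beta^{1/d}$. We obtain a set of $(2k+1)$-tuples of measure at least a constant times $\rho^d\beta^{2k+1}$. On this set, the required edges and non-edges occur with probability bounded below. The tuple has no other neighbour in $G^t$ with probability at least $e^{-C\beta}$. By the Mecke formula, for large $t$ the expected dimension of the kernel is at least $c_1\rho^d\beta^{2k+1}$, with $c_1>0$.

**Upper bound on $b_k(S)$.** We use the fact that a clique complex with $\tilde H_j\ne0$ has at least $2j+2$ vertices [14].

Build $S$ by adding vertices in order of birth. Vertices older than $z$ contribute at most $2^{d^+(z)}$, which has bounded expectation. A later vertex $y$ raises $b_k$ by at most $2^{d^+(y)}$. It can raise $b_k$ only if its link has $\tilde H_{k-1}\ne0$ and its component has $H_k\ne0$. So $d^+(y)\ge2k$, and the component has at least $2k+2$ vertices. One of the following must therefore hold in $G^t$:

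1. $d^+(y)\ge2k+1$;
2. $d^+(y)=2k$, and some out-neighbour of $y$ has a neighbour older than $y$ that is not an out-neighbour of $y$.

For an added vertex $y$, the expectation of $2^{d^+(y)}$ on the first event is $O(\beta^{2k+1})$.

For the second event, let $y$ be born at time $v$. By (2), its out-neighbours born at time $\tau v$ have intensity at most $\beta\tau^{-\gamma}d\tau$ on $(0,1)$. Each has on average at most $C\beta\tau^{-\gamma}$ further neighbours older than $y$. By the Mecke formula, the second event has probability at most
$$C\beta^{2k}\int_0^1\tau^{-\gamma}\min(1,C\beta\tau^{-\gamma})\,d\tau=o(\beta^{2k})\qquad(\beta\to0),$$
uniformly in $y$ and $t$.

The edge between $y$ and $z$ is independent of $G^t+y$, and the expected indegree of $z$ is at most $(\beta/\gamma)\rho^d$. Hence $\mathbb Eb_k(S)\le C+\rho^d\,o(\beta^{2k+1})$.

Inserting both bounds into (11) gives $c_{b_k}\ge c_1\beta^{2k+1}-o(\beta^{2k+1})$. This is positive for small $\beta$. ∎

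### 7.3 Proof of Theorem 5

By Theorem 1, $T(G_t)/t\to\mu_T$ almost surely. The limit is positive, because each cell of a fixed size contains a triangle with positive probability.

For the edge count, (2) gives $c_F=\beta/\gamma$. Proposition 9 then shows that, for $z=(x,s)$,
$$(s/t)^{2\gamma}\binom{\deg z}{2}\longrightarrow a\quad\text{in every }L^p, \tag{12}$$
in the regime of that proposition. The left side is uniformly bounded in every $L^p$.

**The case $\gamma\ge1/2$.** Fix $\varepsilon>0$. By the Mecke formula,
$$\mathbb E\sum_{\varepsilon<s_i\le t}\Big|\binom{\deg_i}2-a\,(t/s_i)^{2\gamma}\Big|=\int_\varepsilon^t(t/s)^{2\gamma}\,\tilde e(s,t)\,ds,$$
where $\deg_i$ is the degree in $G_t$ of the vertex born at $s_i$. By (12), $\tilde e$ is bounded and tends to zero as $t/s\to\infty$ with $s\ge\varepsilon$. So the integral is $o(t^{2\gamma})$ if $\gamma>1/2$, and $o(t\log t)$ if $\gamma=1/2$.

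We have $\mathbb P(s_1\le\varepsilon)\le\varepsilon$, and $s_i/i\to1$ almost surely. It follows that, in probability,
$$\frac{P(G_t)}{t^{2\gamma}}\to a\sum_is_i^{-2\gamma}\quad(\gamma>\tfrac12),\qquad\frac{P(G_t)}{t\log t}\to a\quad(\gamma=\tfrac12).$$
This gives the last two rows of the table.

**The case $\gamma<1/2$.** We have
$$D_zP(G_t)=\binom{\deg z}2+Z,\qquad Z=\sum_{y\sim z}\deg_{G_t}(y).$$
Let $1<p<1/\gamma-1$. We use $Z^p\le(\deg z)^{p-1}\sum_{y\sim z}\deg_{G_t}(y)^p$. The Mecke formula, the Cauchy–Schwarz inequality and (2) give
$$\mathbb EZ^p\le C\Big(\frac ts\Big)^{\gamma(p-1)}\int_0^t(s\wedge v)^{-\gamma}(s\vee v)^{\gamma-1}\Big(\frac tv\Big)^{\gamma p}dv\le C\Big(\frac ts\Big)^{2\gamma p-\gamma}.$$
The range $v<s$ uses $\gamma(1+p)<1$, and the range $v>s$ uses $p>1$. Together with (12), this shows that $P$ satisfies (M) and (H) with $\alpha=2\gamma$ and $c=a$.

By dominated convergence, $\mathbb EP(G_t)/t\to\mu_P$. Hence $\bar{\mathcal C}_t\to\mathcal C_\infty:=3\mu_T/\mu_P>0$. Omitting the argument $G_t$, whenever $P>0$ we have
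$$\mathcal C_t-\bar{\mathcal C}_t=\frac{3(T-\mathbb ET)-\bar{\mathcal C}_t\,(P-\mathbb EP)}{P}. \tag{13}$$

Suppose $1/4\le\gamma<1/2$. Choose $p=2$ if $\gamma=1/4$, and otherwise choose $1/(2\gamma)<p<\min(2,1/\gamma-1)$. Proposition 10 applies to $P$, and in particular $P/t\to\mu_P$ in probability. By Theorem 2(c), $(T-\mathbb ET)/\sqrt t$ is tight, so the triangle term in (13) is negligible. Since $a\,\mathcal C_\infty/\mu_P=a'$, we obtain the second and third rows.

Suppose $\gamma<1/4$, and take $p=3$. Proposition 11 applies to the local parameters $P$ and $F=3T-\mathcal C_\infty P$. Then (13) gives the first row, with $\sigma=\sigma_F/\mu_P$.

Finally, a path on three vertices is feasible. Take nearly equal birth times and equally spaced collinear positions, with the argument of $\varphi$ just below $r_0$ for consecutive vertices. On this path $F=-\mathcal C_\infty\ne0$, so $\sigma>0$. ∎
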